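\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\age}{age}

\begin{document}

\title[Quantum Lefschetz fails for $\PP(2,3)\subset\PP(1,2,3)$]
{The Quantum Lefschetz Hyperplane Principle fails for a line in
  $\PP(1,2,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove, by counting dimensions, the theorem of Coates, Gholampour,
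  Iritani, Jiang, Johnson and Manolache that positivity does not imply
  the Quantum Lefschetz Hyperplane Principle for orbifolds. The proof
  gives an ample hypersurface for which the Principle fails even
  though the two virtual dimensions agree.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety or orbifold over $\CC$, and
write $X_{0,n,d}$ for its stack of $n$-pointed genus-zero stable maps
of degree $d$. Let $E=\oplus_j E_j$ be a sum of line bundles on $X$
such that:
\begin{equation*}
  \tag{$\ast$}
  \text{$\deg f^\star E_j\geq 0$ for all $j$ and all genus-zero stable
    maps $f$ to $X$.}
\end{equation*}
Let $i:Y\to X$ be the zero locus of a transverse section of $E$, and
let $\iota$ denote the resulting morphisms between stacks of stable
maps. When $X$ is a variety, the spaces $H^0(C,f^\star E)$ form a
vector bundle $E_{0,n,d}$ on $X_{0,n,d}$, whose Euler class relates the
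virtual fundamental classes \cite{KKP}:
\begin{equation*}
  \tag{$\dagger$}
  \sum_{\delta:i_\star\delta=d}\iota_\star[Y_{0,n,\delta}]^\vir
  =[X_{0,n,d}]^\vir\cap\be(E_{0,n,d}).
\end{equation*}
This is the Quantum Lefschetz Hyperplane Principle at the level of
cycles.

Coates, Gholampour, Iritani, Jiang, Johnson and Manolache \cite{CGIJJM}
discovered that, for an orbifold satisfying ($\ast$), there may be no
cohomology class at all that can play the role of $\be(E_{0,n,d})$ in
($\dagger$). They gave two examples. The first is an ample
hypersurface whose virtual dimension exceeds the ambient one; to
conclude, one must also know that its virtual class, the Euler class of
an obstruction bundle, is non-zero. The second is a complete
intersection of codimension two for which the virtual dimensions agree.
Its analysis uses the classification of gerbes and a Hurwitz--Hodge
integral.

In this paper we obtain both kinds of failure from a single ample
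hypersurface. We record the degree of a map $f$ to a weighted
projective stack by the rational number $d=\deg f^\star\cO(1)$, so that
the sum in ($\dagger$) has one term.

\begin{theorem}
  \label{thm:main}
  Let $X=\PP(1,2,3)$, and let $Y=\PP(2,3)$ be the zero locus of a
  non-zero section of the ample line bundle $\cO(1)$. If $(n,d)$ is
  $(3,0)$ or $(2,\frac13)$, then no cohomology class $e$ on $X_{0,n,d}$
  satisfies:
  \begin{equation}
    \label{eq:QL}
    \iota_\star[Y_{0,n,d}]^\vir=[X_{0,n,d}]^\vir\cap e.
  \end{equation}
  For $(n,d)=(2,\frac13)$ the failure occurs on an open and closed
  substack on which both virtual classes are non-zero and of dimension
  one.
\end{theorem}

The example is chosen so that no virtual class has to be computed.
Each one that occurs either has negative dimension or is an ordinary
fundamental class. In degree $\frac13$ the relevant moduli space for
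$X$ is a reducible curve, and the moduli space for $Y$ is a union of
some of its components. The degree-zero part of $e$ would have to be
non-zero on those components and zero on a component that meets them,
which is absurd.

The proof occupies \S\S\ref{sec:setup}--\ref{sec:positive} and uses no
result from \cite{CGIJJM}. In \S\ref{sec:original}, which is not
needed for the Theorem, we also recover the two examples of
\cite{CGIJJM} without classifying gerbes or quoting a Hodge integral.

\begin{remark}
  The idea of comparing virtual dimensions in degree zero, used in
  \S\ref{sec:zero}, comes from \cite[\S3]{CGIJJM}. The contracted curve
  that appears there is a standard source of obstructions in Chen--Ruan
  cohomology \cite{CR}. Extra components of a moduli space caused by
  contracted curves are familiar in genus one \cite{VZ} and for root
  stacks \cite{CC}, and the analogy with higher genus is pointed out in
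  \cite[\S6]{CGIJJM}. What we add is the use of such a component, of
  exactly the expected dimension, to contradict \eqref{eq:QL}.
\end{remark}

\section{Stable maps to $\PP(1,2,3)$}
\label{sec:setup}

Stable maps are representable maps from balanced twisted curves, as in
\cite{AGV}. We write $|\cdot|$ for coarse moduli spaces and for the
maps between them. Homology and cohomology have rational coefficients,
and are those of the coarse moduli space. We use three standard facts.

\begin{enumerate}
\item[(A)] The space $|X_{0,n,d}|$ is projective, and $f\mapsto|f|$ is
  a finite morphism from it to the coarse moduli space of stable maps
  to $|X|$ \cite[Theorem~1.4.1]{AV}.

\item[(B)] The virtual dimension at $f:C\to X$ is
  $\chi(C,f^\star TX)+n-3$. For a line bundle $L$ on a genus-zero
  twisted curve $C$ with marked points $p_k$, we have:
  \[
  \chi(C,L)=1+\deg L-\textstyle\sum_k\age_{p_k}L.
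  \]
  See \cite[\S4.5 and Theorem~7.2.1]{AGV}. If $p$ has isotropy group
  $\mu_r$, then $\cO(mp)$ has degree $m/r$, and its age at $p$ is the
  fractional part of $m/r$.

\item[(C)] If a moduli stack of virtual dimension $v$ has dimension at
  most $v$, then it has pure dimension $v$ and its virtual class is its
  fundamental class. In particular, its virtual class is a combination
  of all of its irreducible components with positive coefficients.
  (Locally the stack is cut out by $r$ equations in a smooth space of
  dimension $v+r$, and the hypothesis makes these a regular sequence.
  See \cite[\S5]{BF} and \cite[Proposition~14.1]{Fulton}.)
\end{enumerate}

Until the end of \S\ref{sec:positive}, let $X=\PP(1,2,3)$, with
coordinates $x,y,z$ of weights $1,2,3$, and let $Y=\{x=0\}$. Condition
($\ast$) holds for $\cO(1)$, because $\cO(6)$ is generated by its
sections. The only points with non-trivial isotropy are $P=(0:0:1)$,
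with group $\mu_3$, and $Q=(0:1:0)$, with group $\mu_2$. Both lie on
$Y$.

Let
\[
M_{n,d}\subset X_{0,n,d}
\qquad\text{and}\qquad
N_{n,d}=\iota^{-1}(M_{n,d})\subset Y_{0,n,d}
\]
be the open and closed substacks on which $f^\star\cO(1)$ has age
$\frac23$ at every marked point. This condition forces every marked
point to map to $P$. The morphism $\iota$ identifies $N_{n,d}$ with
the closed substack of $M_{n,d}$ consisting of maps that factor through
$Y$. To prove the Theorem it suffices to contradict the restriction of
\eqref{eq:QL} to $M_{n,d}$.

The pullbacks of $\cO(1)$, $\cO(2)$, $\cO(3)$ have ages $\frac23$,
$\frac13$, $0$ at each marked point. By (B), their Euler
characteristics are:
\begin{equation}
  \label{eq:chi}
  1+d-\tfrac{2n}{3},\qquad 1+2d-\tfrac n3,\qquad 1+3d.
\end{equation}
The Euler sequences give $TY=\cO(2)+\cO(3)-\cO$ and
$TX=\cO(1)+\cO(2)+\cO(3)-\cO$ in K-theory, and so:
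\begin{equation}
  \label{eq:vdim}
  \vdim M_{n,d}=6d-1,\qquad \vdim N_{n,d}=5d+\tfrac{2n}{3}-2.
\end{equation}

\section{A degree-zero example}
\label{sec:zero}

Let $G$ be a projective line with three marked points $p_1,p_2,p_3$,
each with isotropy group $\mu_3$. The line bundle
$L=\cO(2p_1-p_2-p_3)$ has degree zero and age $\frac23$ at each marked
point, and $L^3$ is trivial. Taking $x=y=0$, and taking for $z$ a
trivialization of $L^3$, we obtain a map $g:G\to Y$ with image $P$ and
$g^\star\cO(1)=L$. It is representable because the isotropy groups act
faithfully on $L$. Thus $g$ is a point of $N_{3,0}$.

\begin{proposition}
  \label{pro:zero}
  We have $[M_{3,0}]^\vir=0$ and $\iota_\star[N_{3,0}]^\vir\neq0$.
\end{proposition}

\begin{proof}
  By \eqref{eq:vdim} the virtual dimensions are $-1$ and $0$, so the
  first class vanishes. Every map in $N_{3,0}$ induces the same coarse
  map, namely the constant map from a three-pointed line to $P$. By
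  (A), the stack $N_{3,0}$ has finitely many points. It contains $g$,
  so by (C) its virtual class is a zero-cycle of positive degree.
\end{proof}

This proves Theorem~\ref{thm:main} for $(n,d)=(3,0)$.

\section{A positive-degree example}
\label{sec:positive}

Write $M=M_{2,1/3}$ and $N=N_{2,1/3}$. By \eqref{eq:vdim}:
\[
\vdim M=\vdim N=1.
\]

\begin{lemma}
  \label{lem:family}
  There is a morphism $\mathbb{A}^1\to M$, $\lambda\mapsto f_\lambda$,
  with $f_0\in N$ and $f_1\notin N$.
\end{lemma}

\begin{proof}
  Consider the representable maps of degree $\frac13$:
  \[
  u_\lambda:\PP(1,3)\to X,\qquad (s:t)\mapsto(\lambda s:s^2:t).
  \]
  They identify the stacky point $q=(0:1)$ with $P$, independently of
  $\lambda$. The age of $u_\lambda^\star\cO(1)$ at $q$ is $\frac13$,
  and the age of $g^\star\cO(1)$ at $p_3$ is $\frac23$. As these sum
  to $1$, we can glue $q$ to $p_3$ to form a balanced node
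  \cite[Appendix~A]{AGV}. This gives a family of stable maps:
  \[
  f_\lambda=g\cup u_\lambda:G\cup\PP(1,3)\to X
  \]
  with marked points $p_1,p_2$. The map $f_\lambda$ factors through
  $Y$ exactly when $\lambda=0$.
\end{proof}

\begin{lemma}
  \label{lem:dimension}
  We have $\dim M\leq1$.
\end{lemma}

\begin{proof}
  For $f\in M$, let $\bar f$ be the stable map to $|X|$ obtained from
  $|f|$ by forgetting the marked points and stabilizing. This changes
  the curve only over $P$. We claim that the maps $\bar f$ depend on at
  most one parameter, and that $\bar f^{-1}(P)$ is always a finite set
  of smooth points.

  The claim suffices. To recover $|f|$ from $\bar f$, one chooses the
  positions of the two marked points in $\bar f^{-1}(P)$, inserting a
  contracted three-pointed line if they coincide. So $\bar f$
  determines $|f|$, and hence by (A) also $f$, up to finitely many
  choices.

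  A polynomial of weight $k$ defines a divisor on $X$ on which $\cO(1)$
  has degree $k/6$. The image cycle of $f$ has degree $\frac13$, so it
  is defined by a polynomial $\alpha x^2+\beta y$ of weight $2$.

  If $\beta\neq0$, the image is a curve $\{y=cx^2\}\cong\PP(1,3)$ with
  $c\in\CC$. Then $\bar f$ is the inclusion of its coarse moduli space
  $\PP^1$, and the claim holds for these maps.

  If $\beta=0$, then $\bar f$ is an unpointed genus-zero stable map of
  degree two to $|Y|\cong\PP^1$. It is either a smooth double cover or
  two copies of $|Y|$ joined at a node. In both cases it is determined
  by its branch divisor, which has degree two, a node counting twice.
  The points over $Q$ cannot be unramified smooth points. Indeed such a
  point, being unmarked, has trivial isotropy, so the local coordinate
  $z^2/y^3$ of $|Y|$ at $Q$ pulls back to a function that vanishes there
  to even order. The branch divisor is therefore $Q+R$ for some
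  $R\in|Y|$. This leaves one parameter, and since $Q+R\neq2P$ there is
  no node over $P$.
\end{proof}

\begin{proposition}
  \label{pro:positive}
  The classes $\iota_\star[N]^\vir$ and $[M]^\vir$ are non-zero, and no
  cohomology class $e$ on $M$ satisfies
  $\iota_\star[N]^\vir=[M]^\vir\cap e$.
\end{proposition}

\begin{proof}
  By the two Lemmas, $M$ and $N$ are non-empty and (C) applies to both.
  So $|M|$ is a projective curve, its irreducible components $Z$ form a
  basis of $H_2(|M|)$, and $|N|$ is a union of some of them. Moreover:
  \[
  [M]^\vir=\sum_{Z}a_Z[Z],\qquad
  \iota_\star[N]^\vir=\sum_{Z\subset|N|}b_Z[Z],
  \]
  with all $a_Z$ and $b_Z$ positive.

  Suppose that $e$ exists. Its degree-zero part $e_0$ is a locally
  constant function on $|M|$. Comparing coefficients shows that $e_0$
  is non-zero on the components contained in $|N|$, and zero on all the
  others. Hence $e_0(f_0)\neq0$ and $e_0(f_1)=0$. But $f_0$ and $f_1$
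  lie in a connected family, by Lemma~\ref{lem:family}. This is a
  contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The four-pointed examples}
\label{sec:original}

We now give a short treatment of the examples in \cite{CGIJJM}. The
description of the obstruction bundle and the formula in
Lemma~\ref{lem:V} are due to those authors. Our proof of the formula
imitates the classical proof that $\lambda_1=\psi_1$ on $\Mbar_{1,1}$.
It rests on the fact that the dualizing sheaf has degree zero, which
also appears in Picciotto's discussion of the hypersurface example
\cite{Picciotto}.

Let $X=\PP(1^a,2^b)$, with $a$ coordinates of weight $1$ and $b$
coordinates of weight $2$. Let $K=K_{a,b}\subset X_{0,4,0}$ be the
locus where all four marked points have isotropy group $\mu_2$. Let
$\pi:\cC\to K$ be the universal curve, and let $L$ be the pullback of
$\cO(1)$ to $\cC$. We use the following observation twice: if a line
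bundle has degree zero on every component of a connected twisted curve,
then a non-zero section of it vanishes nowhere.

On a fiber of $\pi$, every section of $L$ vanishes at the marked points,
where the age is $\frac12$. So $h^0(L)=0$ there, and $h^1(L)=1$ by (B).
Thus $\cV=R^1\pi_\star L$ is a line bundle and $\pi_\star L=0$. In
particular the universal map factors through $W=\PP(2^b)$, and $K$ is
also a stack of stable maps to $W$. As $W$ is \'etale over
$\PP^{b-1}$, the pullback of $TW$ is trivial on each fiber of $\pi$.
Hence $K$ is smooth over the stack of twisted curves, and has dimension
$b$. The normal bundle of $W$ in $X$ is $\cO(1)^{\oplus a}$, so the
obstruction bundle is $\cV^{\oplus a}$. The virtual class of a smooth
stack is the Euler class of its obstruction bundle
\cite[Proposition~5.6]{BF}, and therefore:
\begin{equation}
  \label{eq:virK}
  [K]^\vir=[K]\cap c_1(\cV)^a.
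\end{equation}

Passing to coarse maps gives $\rho:K\to\PP^{b-1}\times\Mbar_{0,4}$. On
a smooth fiber, $L$ must be $\cO(p_1+p_2-p_3-p_4)$, and the coordinates
of weight $2$ are constants defined up to a common scalar. So $\rho$ is
bijective on points over the locus of smooth curves. This locus is
dense in $K$, by smoothness over the stack of twisted curves. It follows
that $K$ is connected, and that $\rho_\star[K]$ is a positive multiple
of the fundamental class. Write:
\[
H^\bullet(\PP^{b-1}\times\Mbar_{0,4})=\QQ[h,\psi]/(h^b,\psi^2),
\]
where $h$ is the hyperplane class and $\psi$ is the cotangent line class
at the first marked point.

\begin{lemma}
  \label{lem:V}
  We have $c_1(\cV)=\frac12\rho^\star(h-\psi)$.
\end{lemma}

\begin{proof}
  Serre duality gives $\cV^\vee\cong\pi_\star(\omega_\pi\otimes
  L^{-1})$, compatibly with base change. A component of a fiber carries
  either four marked points, or two marked points and a node. The
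  degree of $\omega_\pi$ on it is $-2+\frac42=0$ or $-2+\frac22+1=0$
  respectively. By the observation above, the evaluation map:
  \[
  \pi^\star\cV^\vee\to\omega_\pi\otimes L^{-1}
  \]
  is an isomorphism. Square it and restrict to the first marked gerbe,
  which has the same rational cohomology as $K$. There $\omega_\pi^2$
  is the cotangent line of the coarse curve, and $L^2$ is the pullback
  of $\cO_{\PP^{b-1}}(1)$. Thus $-2c_1(\cV)=\rho^\star(\psi-h)$.
\end{proof}

\begin{proposition}[{\cite[\S\S3--4]{CGIJJM}}]
  Let $Y\subset X$ be either of the coordinate subspaces:
  \[
  \PP(1,2^2)\subset\PP(1^2,2^2),\qquad
  \PP(1^2,2^3)\subset\PP(1^3,2^4).
  \]
  Then the restriction of \eqref{eq:QL} to $K$ has no solution $e$.
\end{proposition}

\begin{proof}
  Apply \eqref{eq:virK} and Lemma~\ref{lem:V} to a coordinate subspace
  $\PP(1^{a'},2^{b'})$ of $X$. They show that
  $\rho_\star\iota_\star[K_{a',b'}]^\vir$ is Poincar\'e dual to a
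  positive multiple of $h^{b-b'}(h-\psi)^{a'}$.

  In the first case $Y$ gives the non-zero one-dimensional class
  $h-\psi$, whereas $[K]^\vir$ has dimension zero. In the second case
  both classes have dimension one and $K$ is connected, so
  \eqref{eq:QL} would make them proportional. But $Y$ gives
  $h^3-2h^2\psi$ and $X$ gives $h^3-3h^2\psi$.
\end{proof}

\section{Conclusion}

Equality ($\dagger$) does hold for orbifolds when $E$ is convex, that
is, when $H^1(C,f^\star E)=0$ for all genus-zero stable maps
\cite[\S5]{CGIJJM}. The family $f_\lambda$ shows concretely what
happens without convexity. By \eqref{eq:chi} we have
$\chi(f^\star\cO(1))=0$ on $M$, so lying in $Y$ ought to impose no
condition on a stable map. Yet $f_0^\star\cO(1)$ has a non-zero
section, equal to $s$ on $\PP(1,3)$ and to zero on $G$, and hence also
has non-zero $H^1$. This section moves the curve off $Y$ and produces
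the extra component.

The curves $f_\lambda$ have an unmarked rational tail, which quasimap
stability forbids. Heath--Shoemaker \cite{HS} prove a quantum Lefschetz
theorem for two-pointed quasimaps without assuming convexity;
Proposition~\ref{pro:positive} shows that restricting to two marked
points does not rescue ($\dagger$) for stable maps. Mirror theorems for
non-convex complete intersections have been obtained, by methods that
avoid ($\dagger$), by Wang \cite{Wang} and Janda--Sultani--Zhou
\cite{JSZ}.

\end{document}
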